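\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Log}{\mathfrak{log}}
\newcommand{\pp}{\overline{p}}

\title{Robust primitive bounds of a 2-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boussa\"{\i}ri, Ille and Woodrow determined how many vertices are needed to extend a 2-structure to a primitive one, that is, one without nontrivial clans. Given $d\geq 1$, we require the extension to stay primitive when fewer than $d$ of the added vertices are deleted. We show that the least number of added vertices is the length of a shortest code with minimum distance $d$ and an explicit number of words, except for some tournaments, which need one more vertex. This holds for all imprimitive and non complete 2-structures, finite or infinite, when $d=1$, and for all but finitely many of them when $d\geq 2$. The case $d=1$ is the theorem of Boussa\"{\i}ri, Ille and Woodrow, with the stronger conclusion that the structure on the added vertices is arbitrary. When the original vertices may also be deleted, we determine the optimum exactly if it is infinite, and within $(2+o(1))d$ if it is finite. In particular $(2+o(1))d$ added vertices suffice for every tournament, and the constant $2$ is optimal.
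\end{abstract}

\section{Introduction}

A set of vertices which no outside vertex can tell apart is called a clan in the theory of 2-structures \cite{EHR99}. It is known as a module for graphs \cite{BI14}, a convex set for tournaments \cite{EFHM72} and an interval for relational structures \cite{BRV11}. The structures without nontrivial clans are called primitive. The number of new vertices needed to make a structure primitive was found by Sumner \cite{S71} for finite complete graphs, and by Moon \cite{M72} and Erd\H{o}s et al.~\cite{EFHM72,EHM72} for tournaments. Brignall et al.~\cite{BRV11} bounded it for several classes of finite structures. Its exact value was obtained by Boussa\"{\i}ri and Ille \cite{BI14} for finite graphs, and by Boussa\"{\i}ri, Ille and Woodrow \cite{BIW16} for all 2-structures.

When this number is finite, an optimal extension loses its primitivity as soon as one added vertex is deleted. In this work we seek extensions which withstand $d-1$ deletions, much as one passes from connected to $d$-connected graphs. The obstructions are now the sets which are split by fewer than $d$ vertices. Habib et al.~\cite[Section~6.1]{HMSZ21} considered such sets in finite graphs. They do not have the closure properties of clans, so we use neither the clan tree nor the traverses of \cite{BIW16}. We count the minimal finite obstructions through a given vertex, and we handle the remaining obstructions by a single matching.

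We now give the definitions, following \cite{BIW16}. A {\em 2-structure} $\sigma$ is a set $V(\sigma)$ of vertices together with a partition $E(\sigma)$ of the ordered pairs of distinct vertices into classes, which we call {\em colours}. The colour of $(u,v)$ is written $(u,v)_\sigma$. Put $\nu(\sigma)=|V(\sigma)|$ and $\varepsilon(\sigma)=|E(\sigma)|$. The 2-structures induced on $W$ and on $V(\sigma)\setminus W$ are written $\sigma[W]$ and $\sigma-W$. We call $\sigma$ {\em complete} if $\varepsilon(\sigma)\leq 1$, and {\em reversible} if the reverse $e^\star=\{(v,u):(u,v)\in e\}$ of each colour $e$ is a colour. In the latter case $e$ is {\em symmetric} if $e=e^\star$, and {\em asymmetric} otherwise. Graphs which are neither complete nor edgeless correspond to two symmetric colours. {\em Tournaments} correspond to two colours $e\neq e^\star$. A tournament is {\em linear} if $e$ is a linear order, and {\em odd linear} if moreover $\nu(\sigma)$ is finite and odd.

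A vertex $v\notin X$ {\em splits} a set $X$ if $(v,x)_\sigma$ or $(x,v)_\sigma$ is not constant for $x\in X$. A {\em clan} is a set which no vertex splits. It is {\em trivial} if it equals $V(\sigma)$ or has at most one element. We call $\sigma$ {\em primitive} if $\nu(\sigma)\geq 3$ and it has only trivial clans, and {\em imprimitive} otherwise. An {\em extension} of $\sigma$ is a 2-structure $\tau$ with $\tau[V(\sigma)]=\sigma$. It is {\em faithful} if for any $u\neq v$ in $V(\tau)$ there are $x\neq y$ in $V(\sigma)$ with $(u,v)_\tau=(x,y)_\tau$ and $(v,u)_\tau=(y,x)_\tau$. We then identify the colours of $\tau$ with those of $\sigma$. The {\em primitive bound} $p(\sigma)$ is the least number of added vertices in a primitive faithful extension.

Let $\sigma$ be reversible. A vertex $v$ is {\em isolated} if all the pairs $(v,w)$ have the same symmetric colour. Let $\odot(\sigma)$ be the set of isolated vertices, let $c(\sigma)$ be the supremum of the cardinalities of the clans $X$ such that $\sigma[X]$ is complete, and put
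$$c^+(\sigma)=\max(2,\ c(\sigma),\ |{\odot(\sigma)}|+1).$$
For cardinals $q\geq 2$ and $M$, let $\Log_q(M)$ be the least cardinal $k$ with $q^k\geq M$. The main results of \cite{BIW16} (Theorems 7.1, 7.2, 7.4, 7.5 and Corollary 7.2) amount to the following. If $\sigma$ is reversible and imprimitive with $\varepsilon(\sigma)\geq 2$, then
\begin{equation}\label{Eold}
p(\sigma)=\Log_{\varepsilon(\sigma)}(c^+(\sigma)),
\end{equation}
unless $\sigma$ is odd linear, in which case $p(\sigma)=2$.

Let $d\geq 1$ be an integer. An extension $\tau$ of $\sigma$ is {\em $d$-robust} if $\tau-F$ is primitive for each set $F$ of fewer than $d$ added vertices. A 2-structure $\tau$ is {\em $d$-primitive} if $\tau-F$ is primitive for each set $F$ of fewer than $d$ vertices. We denote by $p_d(\sigma)$, respectively $\pp_d(\sigma)$, the least number of added vertices in a faithful extension which is $d$-robust, respectively $d$-primitive. Thus $p_d\leq\pp_d$ and $p_1=\pp_1=p$. Also $p_d(\sigma)=0$ if $\sigma$ is primitive.

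The {\em distance} between two words is the number of positions where they differ. A {\em $d$-code} is a set of words at pairwise distance at least $d$. Let $n_q(M,d)$ be the least length of a $d$-code with $M$ words over an alphabet of cardinality $q$. Repeating each position $d$ times shows that
\begin{equation}\label{Ecode}
\Log_q(M)\leq n_q(M,d)\leq d\cdot\Log_q(M).
\end{equation}
In particular $n_q(M,d)=\Log_q(M)$ if $d=1$ or if $\Log_q(M)$ is infinite. Also $n_q(M,d)=d$ if $2\leq M\leq q$. A tournament is {\em $d$-exceptional} if it has fewer than $d$ primitive faithful extensions by one given new vertex.

Consider a reversible and imprimitive $\sigma$ with $\varepsilon(\sigma)\geq 2$. When $d\geq 2$, assume that $\nu(\sigma)\geq N(d)$, where $N(d)$ is an explicit integer depending only on $d$. We prove in Theorem~\ref{Tmain} that
\begin{equation}\label{Enew}
p_d(\sigma)=
\begin{cases}
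d+1&\text{if $\sigma$ is a $d$-exceptional tournament,}\\
n_{\varepsilon(\sigma)}(c^+(\sigma),d)&\text{otherwise.}
\end{cases}
\end{equation}
For each $d\geq 2$, this leaves out finitely many 2-structures up to isomorphism. Some threshold is necessary (see Remark~\ref{Rfinal}).

For $d=1$ we recover \eqref{Eold}, without using it, and we obtain more. The colours between $V(\sigma)$ and the $p(\sigma)$ added vertices can be fixed so that {\em every} choice of colours among the added vertices gives a primitive extension (Corollary~\ref{Cone}). For a graph on $n$ vertices and their bound $\lceil\log_2(n+1)\rceil$, Brignall et al.\ mention in a footnote, without proof, that the graph on the added vertices can be prescribed \cite[Section~3]{BRV11}.

The bound $\pp_d(\sigma)$ is not controlled by $c(\sigma)$ when $d\geq 3$. We show that it is nevertheless governed by the pairs of vertices. Let $\delta(u,v)$ be the number of vertices of $\sigma$ which split $\{u,v\}$. Let $\Gamma_d(\sigma)$ be the graph on $V(\sigma)$ whose edges are the pairs of symmetric colour with $\delta(u,v)<d$, and let $\chi_d(\sigma)$ be its chromatic number. Let $\ell_d(\sigma)$ be the least cardinal $k$ for which the vertices can be labelled by words of $E(\sigma)^k$ so that the ends of each edge $\{u,v\}$ of $\Gamma_d(\sigma)$ receive words at distance at least $d-\delta(u,v)$. For instance, $\chi_1(\sigma)=c(\sigma)$ and $\ell_1(\sigma)=\Log_{\varepsilon(\sigma)}(c(\sigma))$. For every reversible $\sigma$ with $\varepsilon(\sigma)\geq 2$, we establish in Theorem~\ref{Tall} that
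$$\ell_d(\sigma)\leq\pp_d(\sigma)\leq\ell_d(\sigma)+h(d),\qquad\text{where } h(d)=2d+O(\sqrt{d\log d}).$$
Hence $\pp_d(\sigma)=\Log_{\varepsilon(\sigma)}(\chi_d(\sigma))$ whenever either side is infinite (Corollary~\ref{Cinf}). We do not determine the finite values of $\pp_d$ exactly.

Erd\H{o}s et al.~\cite{EFHM72} proved that two added vertices suffice to make any tournament primitive. We show in Theorem~\ref{Ttour} that $h(d)$ added vertices suffice to make any tournament $d$-primitive, and that $2d-4\sqrt d$ may be needed. Non reversible 2-structures are reduced to reversible ones in Proposition~\ref{Pnonrev}.

\section{Tight sets of a 2-structure}

We use the Axiom of Choice freely. Except in Section~\ref{Snonrev}, $\sigma$ is a reversible 2-structure with $\varepsilon(\sigma)\geq 2$, and we write $V$, $E$, $\varepsilon$, $\odot$ for $V(\sigma)$, $E(\sigma)$, $\varepsilon(\sigma)$, $\odot(\sigma)$. The set of the vertices of $\sigma$ which split $X$ is denoted by $\partial X$. If $Y\subseteq X$, then $\partial Y\setminus X\subseteq\partial X$.

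A finite set $X\subseteq V$ with $|X|\geq 2$ is {\em tight} if $|\partial Y|>|\partial X|$ for each $Y\subsetneq X$ with $|Y|\geq 2$. Let $\mathcal{T}_m$ be the family of the tight sets $X$ such that $|X|=m$ and $|\partial X|<d$. The first count is a branching argument, of the kind used by Fomin and Villanger \cite{FV12} for connected sets with few neighbours.

\begin{lem}\label{Lpair}
Two distinct vertices lie together in at most $d^{m-2}$ elements of $\mathcal{T}_m$.
\end{lem}

\begin{proof}
For each finite $Y\subseteq V$, fix $Z(Y)\subseteq\partial Y$ with $|Z(Y)|=\min(d,|\partial Y|)$. Let $X\in\mathcal{T}_m$ contain the given vertices $x$ and $y$. If $\{x,y\}\subseteq Y\subsetneq X$, then $Z(Y)\setminus X\subseteq\partial X$ and $|\partial X|<|Z(Y)|$, so $Z(Y)$ meets $X$. Thus $X$ is reached from $\{x,y\}$ in $m-2$ steps, each of which adds an element of $Z(Y)$ to the current set $Y$.
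\end{proof}

\begin{prop}\label{Ptight}
For $m\geq 3$, each vertex lies in at most $2md^{m-1}$ elements of $\mathcal{T}_m$.
\end{prop}

\begin{proof}
Let $X\neq Y$ be elements of $\mathcal{T}_m$ containing $x$. We show that
\begin{equation}\label{Emeet}
X\setminus\{x\}\text{ meets }Y\cup\partial Y\quad\text{or}\quad Y\setminus\{x\}\text{ meets }X\cup\partial X.
\end{equation}
Otherwise, fix $y\in Y\setminus\{x\}$. For each $w\in X\setminus\{x\}$, we have $(w,x)_\sigma=(w,y)_\sigma$ because $w\notin Y\cup\partial Y$, and $(w,y)_\sigma=(x,y)_\sigma$ because $y\notin X\cup\partial X$. So $x$ does not split $X\setminus\{x\}$. This gives $\partial(X\setminus\{x\})\subseteq\partial X$, which is impossible since $X$ is tight and $m\geq 3$.

Now consider any finite number $n$ of elements of $\mathcal{T}_m$ containing $x$. For each of them, say $Y$, the set $(Y\cup\partial Y)\setminus\{x\}$ has at most $m+d-2$ elements. By \eqref{Emeet} and Lemma~\ref{Lpair}, $\binom n2\leq n(m+d-2)d^{m-2}$. Hence $n\leq(2m+2d-3)d^{m-2}\leq 2md^{m-1}$.
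\end{proof}

No such bound holds for $m=2$, but only the symmetric colours are responsible for this.

\begin{lem}\label{Lasym}
Each vertex lies in at most $4d-2$ elements of $\mathcal{T}_2$ of asymmetric colour.
\end{lem}

\begin{proof}
Partition the asymmetric colours into two sets, neither of which contains a colour together with its reverse. Fix a vertex $x$ and one of these sets, say $E'$. Consider $n$ vertices $y$ such that $\{x,y\}\in\mathcal{T}_2$ and $(x,y)_\sigma\in E'$. For two of them, $y$ and $z$, either $z$ splits $\{x,y\}$ or $y$ splits $\{x,z\}$. Indeed, otherwise $(x,z)_\sigma=(y,z)_\sigma=(y,x)_\sigma$, which is the reverse of $(x,y)_\sigma$. Thus $\binom n2\leq n(d-1)$, that is, $n\leq 2d-1$.
\end{proof}

\section{Diffuse sets of a 2-structure}

A set $X\subseteq V$ with $|X|\geq 2$ is {\em diffuse} if $\partial X$ is finite and there is no finite $Y\subseteq X$ such that $|Y|\geq 2$ and $\partial Y\subseteq\partial X$. The nontrivial intervals of a dense linear order are examples. A {\em matching} is a family of pairwise disjoint 2-element sets, called its edges.

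The next result takes the place of the Bernstein property in \cite{EFHM72} and of the dense bicolorations of traverses in \cite{BIW16}. The induction along a chain of closed sets is the classical method for Miller's theorem on property B \cite{M37,EH61}.

\begin{prop}\label{Pmatch}
For each $U\subseteq V$, there is a matching on $V\setminus U$ such that every diffuse set $X$ with $X\cap U$ finite contains one of its edges.
\end{prop}

\begin{proof}
For each finite $Y\subseteq V$, fix a countable set $\partial_0Y\subseteq\partial Y$ which is either infinite or equal to $\partial Y$. Call $W\subseteq V$ {\em closed} if $\partial_0Y\subseteq W$ for every finite $Y\subseteq W$. Each $A\subseteq V$ has a closure, of cardinality at most $\max(|A|,\aleph_0)$, and the union of a chain of closed sets is closed. As $V$ is closed, it suffices to prove the following by induction on $|W|$.
\begin{quote}
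For each closed $W$ and each $U\subseteq V$, there is a matching on $W\setminus U$ with an edge inside every diffuse set $X$ such that $|X\cap W|\geq 2$ and $X\cap U$ is finite.
\end{quote}

First, let $W$ be countable. For $x\neq y$ in $W$ and a finite $Z\subseteq W\setminus\{x,y\}$, let $A(x,y,Z)$ be the intersection of the clans of $\sigma[W\setminus Z]$ containing $x$ and $y$. It is a clan of $\sigma[W\setminus Z]$. There are countably many such sets $A$. So we can choose successively disjoint pairs, one in $A\setminus U$ for each $A$ such that $A\setminus U$ is infinite.

Let $X$ be as in the assertion. Take $x\neq y$ in $X\cap W$ and $Z=W\cap\partial X$. Since $X\cap W$ is a clan of $\sigma[W\setminus Z]$, it contains $A=A(x,y,Z)$. Suppose that $A$ is finite. Then $\partial_0A\subseteq W\cap\partial A\subseteq Z$. So $\partial_0A$ is finite, and $\partial A=\partial_0A\subseteq\partial X$, although $X$ is diffuse. Hence $A$ is infinite, and so is $A\setminus U$. Thus $X$ contains a chosen pair.

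Second, let $W=\{w_\alpha:\alpha<\kappa\}$, where $\kappa=|W|$ is uncountable. For $\alpha<\kappa$, let $W_\alpha$ be the closure of $\{w_\beta:\beta<\alpha\}$. These sets have cardinality less than $\kappa$. They form a continuous chain with union $W$, and $W_0=\emptyset$. Apply the induction hypothesis to $W_{\alpha+1}$ and $U\cup W_\alpha$, for each $\alpha<\kappa$. The resulting matchings $M_\alpha$ lie on pairwise disjoint sets, so their union is a matching on $W\setminus U$. Given $X$, the least $\beta$ with $|X\cap W_\beta|\geq 2$ is a successor $\alpha+1$ by continuity. Then $X\cap(U\cup W_\alpha)$ is finite, and $X$ contains an edge of $M_\alpha$.
\end{proof}

\section{Blocks and dense columns}

We use the following standard facts \cite{EHR99} without further mention. Let $X$ and $Y$ be clans. Then $X\cap Y$ is a clan, $X\cup Y$ is a clan if $X\cap Y\neq\emptyset$, and $X\setminus Y$ is a clan if $Y\setminus X\neq\emptyset$. The clans of $\sigma[X]$ are clans of $\sigma$, and $X\cap W$ is a clan of $\sigma[W]$ for each $W\subseteq V$. If $X$ and $Y$ are nonempty and disjoint, then all the pairs in $X\times Y$ have one colour $(X,Y)_\sigma$. We write $(v,Y)_\sigma$ when $X=\{v\}$. A clan $X$ is called complete, linear or primitive when $\sigma[X]$ is, and {\em proper} when $X\neq V$.

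A vertex $v$ is {\em uniform} if $V\setminus\{v\}$ is a clan. We then put $e_v=(v,V\setminus\{v\})_\sigma$. Distinct uniform vertices $u$ and $v$ satisfy $e_u=e_v^\star$. So either all the uniform vertices are isolated, with the same colour, or none is isolated and there are at most two of them.

Two vertices are {\em twins} if they form a clan of symmetric colour. The next lemma is a variant of \cite[Theorem~3.1]{BIW16}, and we include a direct proof.

\begin{lem}\label{Lsmall}
The following assertions hold.
\begin{enumerate}
\item Being equal or twins is an equivalence relation. Its classes with at least two elements, called {\em twin classes}, are the maximal complete clans with at least two elements.
\item The 2-element clans of asymmetric colour are the edges of disjoint paths, finite or infinite, called {\em chains}. Each chain is a linear clan, ordered along the path.
\item The twin classes, the chains and the finite primitive clans are pairwise disjoint. A primitive clan contains no uniform vertex.
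\end{enumerate}
\end{lem}

\begin{proof}
If $\{u,v\}$ and $\{v,w\}$ are distinct 2-element clans, then
\begin{equation}\label{Epairs}
(u,v)_\sigma=(u,w)_\sigma=(v,w)_\sigma.
\end{equation}
If this colour is symmetric, then $\{u,w\}$ is a clan too. The first assertion follows, since any two elements of a complete clan are twins. By \eqref{Epairs}, no 2-element clan of asymmetric colour meets a twin class.

Also by \eqref{Epairs}, $(v,u)_\sigma$ and $(v,w)_\sigma$ are the reverses of each other. So $v$ lies in at most two 2-element clans of asymmetric colour. Along a path $x_0,\ldots,x_m$ of such clans, all the pairs $(x_i,x_{i+1})$ have the same colour $e$, and then $(x_i,x_j)_\sigma=e$ for $i<j$ by induction on $j$. If $m\geq 2$ and $\{x_m,x_0\}$ were a clan, \eqref{Epairs} would give $(x_m,x_0)_\sigma=e$, so $e=e^\star$. Hence there is no cycle, and the second assertion follows.

Let $P$ be a primitive clan. Suppose that it meets another clan $Z$ which is primitive or has two elements. Neither contains the other. So $P\cap Z$ and $P\setminus Z$ are proper clans of $\sigma[P]$, and one of them has at least two elements, a contradiction. Lastly, if $v\in P$ were uniform, then $P\setminus\{v\}$ would be a nontrivial clan of $\sigma[P]$.
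\end{proof}

Let $C(\sigma)$ be the union of the twin classes. Any two isolated vertices are twins, and a twin of an isolated vertex is isolated. So $\odot$ is a twin class if $|{\odot}|\geq 2$, and is disjoint from $C(\sigma)$ otherwise.

\begin{lem}\label{LH}
There is a graph $H$ on $V\setminus C(\sigma)$ with the following properties.
\begin{enumerate}
\item Each chain is a component of $H$. Every other component is a single vertex, or a single edge with no uniform end.
\item Each clan $X\subseteq V\setminus C(\sigma)$ with $|X|\geq 2$ contains an edge of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ consist of the uniform vertices and of the vertices lying in a 2-element clan or in a finite primitive clan. The edges of $H$ are the edges of the chains, one pair chosen in each finite primitive clan, and the edges of the matching on $V\setminus U$ given by Proposition~\ref{Pmatch}. The first property follows from Lemma~\ref{Lsmall}.

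Let $X$ be as in the second. If $X$ contains a finite clan with at least two elements, then a minimal one is primitive or is an edge of a chain, and we are done. Otherwise $X$ is diffuse, and it suffices to show that $|X\cap U|\leq 2$. Each $x\in X\cap U$ is uniform in $\sigma[X]$. This is clear if $x$ is uniform in $\sigma$. If $x$ lies in a finite clan $Y$ with $|Y|\geq 2$, then $X\cap Y=\{x\}$, so $X\setminus\{x\}=X\setminus Y$ is a clan. Now three uniform vertices of $\sigma[X]$ would be isolated in $\sigma[X]$, and two of them would form a finite clan.
\end{proof}

Fix such a graph $H$. The twin classes and the components of $H$ are called {\em blocks}. They partition $V$, and at most two of them contain a uniform vertex.

A {\em column} is a function $g:V\longrightarrow E$. It describes how to attach a new vertex $s$, the pair $(v,s)$ receiving the colour $g(v)$. A column $g$ is {\em dense} if
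\begin{itemize}
\item[(D1)] $g$ takes distinct values at the ends of each edge of $H$;
\item[(D2)] $g$ is nonconstant on each twin class other than $\odot$;
\item[(D3)] for each uniform vertex $v$, there is a uniform vertex $u$, possibly $v$ itself, such that $e_u=e_v$ and $g(u)\neq e_u$.
\end{itemize}

\begin{lem}\label{Ldense}
If a dense column $g$ is constant on a clan $X$ with $|X|\geq 2$, then $X\subseteq\odot$ or $X$ is a proper subset of a twin class.
\end{lem}

\begin{proof}
If $X$ is complete, this follows from (D2). Suppose that $X$ is not complete. Remove from $X$ the isolated vertices of $\sigma[X]$. What remains is a clan $X'$ with $|X'|\geq 2$ and $X'\cap\odot=\emptyset$. By Lemma~\ref{LH} and (D1), some $x\in X'$ lies in a twin class $C$. As $C\neq\odot$, (D2) gives $z\in C\setminus X$. Since $\{x,z\}$ and $X$ are clans, we get $(x,y)_\sigma=(z,y)_\sigma=(z,x)_\sigma$ for every $y\in X\setminus\{x\}$. Thus $x$ is isolated in $\sigma[X]$, a contradiction.
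\end{proof}

A nonempty proper clan $X$ {\em absorbs} a column $g$ if $g(v)=(v,X)_\sigma$ for every $v\in V\setminus X$. In this case $g$ is constant on each clan disjoint from $X$, and each proper clan containing $X$ absorbs $g$. Absorbing clans play the role of the inclusive clans of \cite{BIW16}. The comparison of $g$ with $\pi\circ g$ below adapts the comparison made there between a bicoloration and its opposite.

\begin{prop}\label{Pabs}
Let $\sigma$ be imprimitive and let $g$ be a dense column.
\begin{enumerate}
\item If $\odot\neq\emptyset$, then $g$ is nonconstant on $V\setminus\odot$, and every clan absorbing $g$ contains $V\setminus\odot$.
\item If $\odot=\emptyset$, then there is a permutation $\pi$ of $E$ such that $\pi\circ g$ is dense and no clan absorbs it.
\end{enumerate}
\end{prop}

\begin{proof}
First, assume that $V$ is the union of two proper clans $A$ and $B$. Replacing $B$ by $B\setminus A$, we can take them disjoint. We show that
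\begin{equation}\label{Eomit}
\text{every clan $X$ absorbing $g$ omits an isolated vertex.}
\end{equation}
By symmetry, assume that $A\not\subseteq X$. Put $Y=B$ if $X\subseteq A$, and $Y=A\setminus X$ otherwise. Then $Y$ is a nonempty clan disjoint from $X$. Its complement, which is $A$ or $X\cup B$, is a clan as well. So $g$ takes on $Y$ the constant value $e=(Y,V\setminus Y)_\sigma$. If $Y=\{v\}$, then $v$ is uniform and $g(v)=e_v$. By (D3), another uniform vertex has the colour $e_v$, so $v$ is isolated. If $|Y|\geq 2$, then by Lemma~\ref{Ldense} either $Y\subseteq\odot$ or $Y$ is a proper subset of a twin class. In the latter case the colour of this class is $e$, and again $Y\subseteq\odot$. This proves \eqref{Eomit}.

If $\odot=\emptyset$, we take the identity for $\pi$. Let $\odot\neq\emptyset$. The clan $V\setminus\odot$ has at least two elements because $\sigma$ is not complete, and it contains every twin class other than $\odot$. By Lemma~\ref{Ldense}, $g$ is nonconstant on it. A clan $X$ absorbing $g$ meets $\odot$ by (D3). Hence $X\cup\odot$ is a clan, and it is not proper by \eqref{Eomit}. Thus $X\supseteq V\setminus\odot$.

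Second, assume that $V$ is not the union of two proper clans. Then there is no uniform vertex, so $\odot=\emptyset$ and $|V|\geq 3$. Choose a nontrivial clan $Y$, and replace it by its twin class if it is complete. By Lemma~\ref{Ldense}, every dense column is nonconstant on $Y$. Let $\pi$ be a permutation of $E$ without fixed points. The column $\pi\circ g$ is dense. Suppose that $X$ absorbs $g$ and that $X'$ absorbs $\pi\circ g$. Both meet $Y$. By our assumption, $X\cup Y$ is a proper clan, and then so is $X\cup Y\cup X'$. A vertex $v$ outside it satisfies $g(v)=(v,Y)_\sigma=\pi(g(v))$, a contradiction. So one of $g$ and $\pi\circ g$ is absorbed by no clan.
\end{proof}

\section{Robust bounds of non reversible 2-structures}\label{Snonrev}

The reduction of \cite[Section~6]{BIW16} carries over. Given any 2-structure $\sigma$, let $\sigma\land\sigma^\star$ be the reversible 2-structure on $V(\sigma)$ in which $(u,v)$ is coloured by the ordered pair $((u,v)_\sigma,(v,u)_\sigma)$.

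\begin{prop}\label{Pnonrev}
If $\varepsilon(\sigma)\geq 2$, then $p_d(\sigma)=p_d(\sigma\land\sigma^\star)$ and $\pp_d(\sigma)=\pp_d(\sigma\land\sigma^\star)$.
\end{prop}

\begin{proof}
A faithful extension $\tau$ of $\sigma$ is specified by giving each new ordered pair a colour of $\sigma\land\sigma^\star$, opposite pairs receiving reverse colours. The same data specify a faithful extension of $\sigma\land\sigma^\star$, namely $\tau\land\tau^\star$. For every $F$, the 2-structures $\tau-F$ and $(\tau\land\tau^\star)-F$ have the same clans.
\end{proof}

\section{Robust bounds of reversible 2-structures}

We return to a reversible $\sigma$ with $\varepsilon\geq 2$. Let $S$ be a set disjoint from $V$. A {\em realization} of a family of columns $(g_s)_{s\in S}$ is a faithful extension $\tau$ of $\sigma$ to $V\cup S$ such that $(v,s)_\tau=g_s(v)$ for $v\in V$ and $s\in S$. The colours inside $S$ are arbitrary, subject to $(t,s)_\tau=((s,t)_\tau)^\star$. Given $W\subseteq V(\tau)$ and $u\notin W$, the {\em word of $u$ on $W$} is $((u,w)_\tau)_{w\in W}$.

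\subsection{Preliminary results}

A family of columns $(g_s)_{s\in S}$ is {\em $d$-separating} if
\begin{itemize}
\item[(S1)] for each clan $X$ with $|X|\geq 2$, $g_s$ is nonconstant on $X$ for at least $d$ indices~$s$;
\item[(S2)] every $g_s$ is nonconstant on $V$;
\item[(S3)] if a clan $X$ absorbs some $g_s$, then every $g_t$ is nonconstant on $X$, and some $v\in V\setminus X$ satisfies $g_t(v)\neq(v,X)_\sigma$ for at least $d$ indices $t$.
\end{itemize}

\begin{lem}\label{Lcrit}
Let $\tau$ be a realization of a $d$-separating family, and let $F\subseteq S$ with $|F|<d$. Every nontrivial clan of $\tau-F$ is a subset of $S$ whose elements have the same column. In particular, $\tau$ is $d$-robust if the columns are pairwise distinct.
\end{lem}

\begin{proof}
By (S1) applied to $V$, $|S|\geq d$, so $\tau-F$ has at least three vertices. Let $D$ be a nontrivial clan of $\tau-F$, and suppose that $X=D\cap V$ is nonempty. By (S1), $D$ contains some $s\in S$. If $X=V$, then $S\setminus F\subseteq D$ by (S2), and $D$ is trivial. So $X$ is proper, and it absorbs $g_s$. The first part of (S3) gives $S\setminus F\subseteq D$. Then $g_t(v)=(v,X)_\sigma$ for all $v\in V\setminus X$ and $t\in S\setminus F$, against the second part. Hence $D\subseteq S$. Its elements have the same column because no vertex of $V$ splits it.
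\end{proof}

A family $(g_s)_{s\in S}$ of dense columns with $|S|\geq d$ is {\em $d$-admissible} if
\begin{itemize}
\item[(A1)] any two twins $u,v$ satisfy $g_s(u)\neq g_s(v)$ for at least $d$ indices $s$;
\item[(A2)] each $v\in\odot$ satisfies $g_s(v)\neq e_v$ for at least $d$ indices $s$.
\end{itemize}

\begin{lem}\label{Lexist}
If $\sigma$ is not odd linear and $|S|=n_\varepsilon(c^+(\sigma),d)$, then there is a $d$-admissible family $(g_s)_{s\in S}$ in which each column takes only two values on each chain.
\end{lem}

\begin{proof}
We have $|S|\geq d$ since $c^+(\sigma)\geq 2$. On $V\setminus C(\sigma)$, let all the columns equal a function $g$ which alternates between two colours along each component of $H$, and which satisfies $g(v)\neq e_v$ for each uniform $v\notin C(\sigma)$. Such a function clearly exists unless a component contains two uniform vertices $u$ and $v$. In that case the component is a chain with ends $u$ and $v$, so it is finite and $e_u=e_v^\star\neq e_v$. A vertex outside the chain would split $\{u,v\}$, so the chain is $V$. By hypothesis $|V|$ is even, and the alternation starting with $g(u)=e_v$ ends with $g(v)=e_u$, as required.

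For each twin class $C\neq\odot$, choose in $E^S$ a $d$-code with $|C|$ words and assign them bijectively to the vertices of $C$. If $\odot$ is a twin class, of colour $e$, choose a $d$-code with $|{\odot}|+1$ words. By permuting the colours in each position, make one word constantly $e$, and assign the others to the vertices of $\odot$. Whenever all the words of one of these codes agree in some position, change the letter in this position in the word of one vertex. No distance decreases. For $v\in C(\sigma)$, let $g_s(v)$ be the letter in position $s$ of the word of $v$. Then (D1)--(D3), (A1) and (A2) hold.
\end{proof}

\begin{lem}\label{Lperm}
If $\sigma$ is imprimitive and $(g_s)_{s\in S}$ is $d$-admissible, then there are permutations $\pi_s$ of $E$ such that $(\pi_s\circ g_s)_{s\in S}$ is $d$-admissible and $d$-separating.
\end{lem}

\begin{proof}
By Lemma~\ref{Ldense}, dense columns are nonconstant on every non complete clan, and in particular on $V$. A complete clan with at least two elements contains twins. So every $d$-admissible family satisfies (S1) and (S2). If $\odot\neq\emptyset$, then (S3) follows from (A2) and the first assertion of Proposition~\ref{Pabs}, and we take each $\pi_s$ to be the identity. If $\odot=\emptyset$, take the permutations given by the second assertion. They preserve (A1), while (A2) and (S3) hold vacuously.
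\end{proof}

\begin{lem}\label{Lplus}
Let $\sigma$ be an imprimitive tournament. Assume that either $\sigma$ is odd linear with $|V|\geq d+2$, or $\sigma$ is not odd linear and has a chain with at least $2d+5$ vertices. Then there is a $d$-separating family of $d+1$ distinct columns.
\end{lem}

\begin{proof}
In the first case, write $V=\{v_1,\ldots,v_n\}$ with $(v_i,v_j)_\sigma=e$ for $i<j$. For $1\leq i\leq d+1$, let $g_i(v_1)=e^\star$, and let $g_i$ change its value at each step except from $v_i$ to $v_{i+1}$. As $n$ is odd, $g_i(v_n)=e$. At most one column is constant on a given pair of consecutive vertices, so (S1) holds. Also (S2) holds. A proper clan omits $v_1$ or $v_n$, so it absorbs no $g_i$.

In the second case, Lemma~\ref{Lexist} and Proposition~\ref{Pabs} give a dense column $g$ which no clan absorbs. On the given chain $L$, choose pairwise nonconsecutive vertices $x_1,\ldots,x_{d+1}$, each with at least two vertices of $L$ on either side. Obtain $g_i$ from $g$ by changing the value at $x_i$. There are no twins, so each clan with at least two elements contains an edge of $H$. This edge contains at most one $x_i$, which gives (S1). An edge of $L$ avoiding $x_i$ gives (S2). Suppose that $X$ absorbs $g_i$. Since $X$ does not absorb $g$, we have $x_i\notin X$. The interval $X\cap L$ therefore misses one side of $x_i$ entirely. An edge of $L$ on that side is a clan disjoint from $X$ on which $g_i$ is nonconstant, a contradiction.
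\end{proof}

The remaining lemmas rest on random choices. Let $h(d)$ be the least integer $h\geq 2d+4$ such that
$$(h-2d-4)^2\geq 16h\ln(10h).$$
Then $h(d)=2d+O(\sqrt{d\log d})$ as $d\to\infty$. Write $h=h(d)$ and $\eta=1/(100h^2)$. Hoeffding's inequality \cite{H63} states that $n$ fair independent trials give at most $n/2-t$ successes with probability at most $\exp(-2t^2/n)$, for $t\geq 0$. We apply it with $n=h-2$ and $t=(h-2d-4)/2$. We also have $(3/4)^{h/2}\leq\exp(-h/8)$ and $h\geq 16\ln(10h)$. Therefore
\begin{equation}\label{Eeta}
\Pr({\rm Bin}(n,1/2)\leq d+1)\leq\eta\ \text{ for all } n\geq h-2,\qquad (3/4)^{h/2}\leq\eta.
\end{equation}

Fix distinct colours $e_0,e_1\in E$ such that $\{e_0^\star,e_1^\star\}=\{e_0,e_1\}$. For this, take an asymmetric colour and its reverse, or else two symmetric colours. Fix also a set $K$ of $h$ new vertices. Given a reversible 2-structure $\rho$ on $K$ coloured by $e_0$ and $e_1$, a word $w\in\{e_0,e_1\}^K$ is {\em free} if it is at distance at least $d$ from both constant words and if, for each $s\in K$, we have $w(t)\neq(s,t)_\rho$ for at least $d$ elements $t$ of $K\setminus\{s\}$. By \eqref{Eeta}, a uniformly random word fails to be free with probability at most $(h+2)\eta$.

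\begin{lem}\label{Lcore}
We can choose $\rho$ to be $d$-primitive and to admit free words $w_0,\ldots,w_{2d}$ at pairwise distance at least $d$.
\end{lem}

\begin{proof}
Choose $\rho$ and the words uniformly and independently. Put $n=h-d+1$. If $\rho$ is not $d$-primitive, then there are disjoint $X,Y\subseteq K$ with $|X|\geq 2$, $|Y|\geq 1$ and $|X|+|Y|\geq n$ such that no vertex of $Y$ splits $X$. By discarding vertices, we can assume that $|X|+|Y|=n$.

If $|X|\leq 4$, then some pair is split by at most $d+1$ of the other $h-2$ vertices. If $|Y|\leq 3$, then for some $y\in K$ and some $i$, at most $d+1$ of the $h-1$ pairs $(y,t)$ have the colour $e_i$. By \eqref{Eeta}, these events have total probability at most $(h^2/2+2h)\eta$. Otherwise
$$(|X|-1)|Y|\geq 4(n-5)\geq 2h-8.$$
For given $X$ and $Y$, the probability that no vertex of $Y$ splits $X$ is $2^{-(|X|-1)|Y|}$. So this case has probability at most $3^h2^{8-2h}\leq 256\eta$.

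Since $2d+1\leq h$, the words fail with probability at most $(h(h+2)+h^2/2)\eta$. The sum $(2h^2+4h+256)\eta$ is less than $1$.
\end{proof}

Fix $\rho$ and $w_0,\ldots,w_{2d}$ as in Lemma~\ref{Lcore}. A word is {\em allowed} if it is free and at distance at least $d$ from each $w_i$.

\begin{lem}\label{Lframe}
For each set $J$ disjoint from $K$, there is a $d$-primitive reversible 2-structure $\rho_J$ on $K\cup J$, coloured by $e_0$ and $e_1$, with the following property. Let $\tau$ be a reversible extension of $\rho_J$ in which each vertex outside $K\cup J$ has an allowed word on $K$. If $F\subseteq V(\tau)$ and $|F|<d$, then every nontrivial clan of $\tau-F$ is disjoint from $K\cup J$.
\end{lem}

\begin{proof}
Write $J=\{s_\alpha:\alpha<|J|\}$. Each ordinal $\alpha$ is uniquely $\lambda+r(\alpha)$, where $\lambda$ is zero or a limit and $r(\alpha)$ is finite. Let $\rho_J[K]=\rho$. Give $s_\alpha$ the word $w_i$ on $K$, where $i\equiv r(\alpha)\pmod{2d+1}$. For $\alpha<\beta$, give $(s_\beta,s_\alpha)$ the colour $e_j$, where $j\equiv r(\beta)\pmod 2$.

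Let $D$ be a nontrivial clan of $\tau-F$. Every vertex outside $K$ has a free word on $K$. If $D\cap K=\{s\}$, then the word of another vertex of $D$ agrees with $t\mapsto(s,t)_\rho$ on $K\setminus(F\cup\{s\})$, which is impossible. If $|D\cap K|\geq 2$, then $K\setminus F\subseteq D$ since $\rho$ is $d$-primitive. The word of a vertex outside $D\cup F$ is then constant on $K\setminus F$, which is impossible too. Hence $D\cap K=\emptyset$, and the words on $K$ of the vertices of $D$ are at pairwise distance less than $d$.

Suppose that $D$ meets $J$. Then $D\subseteq J$ and all its vertices have the same word $w_i$. Let $\alpha<\beta$ be the two least indices of vertices of $D$. As $r(\alpha)\equiv r(\beta)\pmod{2d+1}$, we have $\beta>\alpha+2d$. For $\alpha<\gamma\leq\alpha+2d$, the vertex $s_\gamma$ is outside $D$. The colour of $(s_\gamma,s_\beta)$ does not depend on $\gamma$, whereas that of $(s_\gamma,s_\alpha)$ alternates. So $d$ of these vertices split $D$, and one of them is outside $F$, a contradiction.

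Taking $\tau=\rho_J$ shows that $\rho_J$ is $d$-primitive.
\end{proof}

Let $\mathcal{F}$ consist of the elements of $\mathcal{T}_m$ for $m\geq 3$, the elements of $\mathcal{T}_2$ of asymmetric colour, and the edges of the matching given by Proposition~\ref{Pmatch} for $U=\emptyset$.

\begin{lem}\label{Llll}
There is a map $f$ from $V$ to the allowed words such that, for each $X\in\mathcal{F}$, the function $v\mapsto f(v)(s)$ is nonconstant on $X$ for at least $d$ positions $s\in K$.
\end{lem}

\begin{proof}
We use the local lemma of Erd\H{o}s and Lov\'asz \cite{EL75} in the following form (see \cite[Chapter~5]{AS16}). Consider finitely many events $B$, each determined by a finite set $V_B$ of independent random variables. Suppose that there are $x_B\in[0,1)$ with $\Pr(B)\leq x_B\prod(1-x_{B'})$, the product being over the $B'\neq B$ such that $V_{B'}$ meets $V_B$. Then with positive probability no event occurs. The hypothesis holds with $x_B=2^{|V_B|}\Pr(B)$ as soon as
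\begin{equation}\label{Elll}
\sum_{B:\,v\in V_B}2^{|V_B|}\Pr(B)\leq\frac12\quad\text{for every variable } v,
\end{equation}
because the product is then at least $2^{-|V_B|}$.

Choose the words $f(v)\in\{e_0,e_1\}^K$ uniformly and independently. Let $B_v$ be the event that $f(v)$ is not allowed. For $X\in\mathcal{F}$, let $B_X$ be the event that the conclusion fails for $X$. By \eqref{Eeta}, $\Pr(B_v)\leq(h+2d+3)\eta\leq 2h\eta$, and $\Pr(B_X)\leq\eta$ if $|X|=2$. Let $|X|=m\geq 3$. Each position is constant on $X$ with probability $a=2^{1-m}\leq 1/4$, and $B_X$ requires more than $h/2$ constant positions. Since $4a(1-a)\leq(3/4)^{m-2}$, we get
$$\Pr(B_X)\leq 2^h(a(1-a))^{h/2}\leq(3/4)^{(m-2)h/2}\leq\eta^{m-2}.$$
By Lemma~\ref{Lasym}, a vertex lies in fewer than $4d$ pairs of $\mathcal{F}$. By Proposition~\ref{Ptight} and the inequality $m\leq 3^{m-2}$, the sum in \eqref{Elll} is at most
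$$4h\eta+16d\eta+\sum_{m\geq 3}2md^{m-1}2^m\eta^{m-2}\leq(4h+16d)\eta+8d\sum_{j\geq 1}(6d\eta)^j.$$
This is at most $(4h+16d+96d^2)\eta\leq 36h^2\eta<1/2$. So any finitely many of the events can be avoided. There are finitely many words and each event involves finitely many vertices, so all the events can be avoided by compactness.
\end{proof}

\subsection{Main results}

We begin with the lower bound for $p_d$.

\begin{prop}\label{Plower}
If $\sigma$ is imprimitive, then $p_d(\sigma)\geq n_\varepsilon(c^+(\sigma),d)$. If moreover $\sigma$ is a $d$-exceptional tournament, then $p_d(\sigma)\geq d+1$.
\end{prop}

\begin{proof}
Let $\tau$ be a $d$-robust faithful extension of $\sigma$ to $V\cup S$. As $\tau-S$ is imprimitive, $|S|\geq d$. If $F$ is the set of the positions where the words on $S$ of two twins differ, then these twins form a clan of $\tau-F$. So $|F|\geq d$. If $v\in\odot$ and $F=\{s\in S:(v,s)_\tau\neq e_v\}$, then $v$ is isolated in $\tau-F$, and again $|F|\geq d$. Thus $E^S$ contains $d$-codes with $2$ words, with $|{\odot}|+1$ words, and with $|C|$ words for each twin class $C$.

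If $c^+(\sigma)$ is one of these cardinals, then $|S|\geq n_\varepsilon(c^+(\sigma),d)$. Otherwise $c^+(\sigma)$ is infinite and is their supremum, so $c^+(\sigma)\leq\varepsilon^{|S|}$. If $S$ is infinite, we conclude by \eqref{Ecode}. If $S$ is finite, then $c^+(\sigma)\leq\varepsilon$ and $n_\varepsilon(c^+(\sigma),d)=d\leq|S|$.

Lastly, suppose that $|S|=d$. Then $\tau[V\cup S']$ is primitive for every nonempty $S'\subseteq S$. Taking $|S'|=1$ and $|S'|=2$, we see that each of the $d$ columns gives a primitive extension by one vertex, and that these columns are distinct. So $\sigma$ is not a $d$-exceptional tournament.
\end{proof}

Put $N(d)=(2h)^{2h+1}$, where $h=h(d)$.

\begin{thm}\label{Tmain}
Let $\sigma$ be a reversible and imprimitive 2-structure with $\varepsilon(\sigma)\geq 2$. Assume that $d=1$ or $\nu(\sigma)\geq N(d)$. If $\sigma$ is a $d$-exceptional tournament, then $p_d(\sigma)=d+1$. Otherwise
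$$p_d(\sigma)=n_{\varepsilon(\sigma)}(c^+(\sigma),d).$$
\end{thm}

\begin{proof}
To begin, let $\sigma$ be odd linear, with ends $u$ and $v$. The column $g$ of a primitive extension by one vertex must alternate, so $g(u)=g(v)$. It must also satisfy $g(u)\neq e_u$ and $g(v)\neq e_v$. This is impossible because $E=\{e_u,e_v\}$. So $\sigma$ is $d$-exceptional. As $|V|\geq d+2$, Lemmas~\ref{Lplus} and \ref{Lcrit} and Proposition~\ref{Plower} give $p_d(\sigma)=d+1$.

From now on, $\sigma$ is not odd linear. Put $k=n_\varepsilon(c^+(\sigma),d)$, and let $(g_s)_{s\in S}$ be the family given by Lemma~\ref{Lexist}, where $|S|=k$. In the first four cases below we prove that $p_d(\sigma)\leq k$. By Proposition~\ref{Plower}, this gives $p_d(\sigma)=k$. It also shows that $\sigma$ is not a $d$-exceptional tournament, since $k=d$ for tournaments.

\smallskip
{\em Case 1: $d=1$.} Make the family $1$-separating by Lemma~\ref{Lperm}, and keep one copy of each column. The family remains $1$-separating, and Lemma~\ref{Lcrit} applies.

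\smallskip
{\em Case 2: $k\geq h$.} By Lemma~\ref{Lperm}, assume that the family is $d$-admissible and $d$-separating. By Lemma~\ref{Lframe}, it has a realization $\tau$ such that $\tau[S]$ is $d$-primitive. Suppose that $\tau-F$ has a nontrivial clan $D$, where $F\subseteq S$ and $|F|<d$. By Lemma~\ref{Lcrit}, $D\subseteq S$. Hence $D=S\setminus F$, and all the columns $g_s$ with $s\notin F$ equal one column $g$. By (A1), $g$ is injective on each twin class. By (A2), $g(v)\neq e_v$ for each $v\in\odot$. Thus $c^+(\sigma)\leq\varepsilon$ and $k=d<h$, a contradiction. So $\tau$ is $d$-robust.

\smallskip
{\em Case 3: $k<h$ and there are at least $k+2$ blocks.} Choose distinct blocks $B_s$, $s\in S$, which contain no uniform vertex. Choose $x_s\in B_s$ for each $s$, and a vertex $x$ outside these blocks. Permuting the colours of one column on one block $B_s$ preserves $d$-admissibility. So we can arrange that, for all $s,t\in S$,
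$$g_t(x_s)=g_t(x)\iff s=t.$$
This property persists when we apply Lemma~\ref{Lperm}. The resulting columns are therefore distinct, and Lemma~\ref{Lcrit} applies.

\smallskip
If none of these cases occurs, then $|V|\geq N(d)$, $k<h$, and there are at most $h$ blocks. So $V$ is partitioned into at most $2h$ clans, of which at most $h$ are twin classes or chains, the others being singletons. Hence $\varepsilon\leq 2h(2h-1)+2h=(2h)^2$, and each twin class has at most $\varepsilon^k\leq(2h)^{2h}$ vertices. Some block $L$ has at least $N(d)/h=2(2h)^{2h}$ vertices. It must be a chain.

\smallskip
{\em Case 4: there is such a chain $L$, and $\varepsilon\geq 3$.} Choose distinct vertices $x_s$, $s\in S$, of $L$ which are not ends of $L$. They are not uniform. Each $g_s$ alternates between two colours on $L$. Replace $g_s(x_s)$ by a third colour. The family remains $d$-admissible. As $|L|\geq 6$, $x_s$ is now the only vertex of $L$ whose value under $g_s$ is not repeated on $L$. This persists when we apply Lemma~\ref{Lperm}. So the resulting columns are distinct, and Lemma~\ref{Lcrit} applies.

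\smallskip
{\em Case 5: there is such a chain $L$, and $\varepsilon=2$.} Then $\sigma$ is a tournament and $k=d$. If it is $d$-exceptional, then $p_d(\sigma)=d+1$ by Lemmas~\ref{Lplus} and \ref{Lcrit} and Proposition~\ref{Plower}. Otherwise, take $d$ distinct columns which each give a primitive extension by one vertex. Each of them is nonconstant on every clan with at least two elements, and is absorbed by no clan. So they form a $d$-separating family, and $p_d(\sigma)=d$ by Lemma~\ref{Lcrit} and Proposition~\ref{Plower}.
\end{proof}

For $d=1$, we obtain the following strengthening of the theorem of \cite{BIW16}.

\begin{cor}\label{Cone}
Let $\sigma$ be a reversible and imprimitive 2-structure with $\varepsilon(\sigma)\geq 2$. Then $p(\sigma)=2$ if $\sigma$ is odd linear, and $p(\sigma)=\Log_{\varepsilon(\sigma)}(c^+(\sigma))$ otherwise. Moreover, there is a family of $p(\sigma)$ columns all of whose realizations are primitive.
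\end{cor}

\begin{proof}
The odd linear case and Case 1 of the last proof give these values. In both we found a $1$-separating family of at most $p(\sigma)$ distinct columns. All its realizations are primitive by Lemma~\ref{Lcrit}, so it has exactly $p(\sigma)$ columns.
\end{proof}

We now allow the vertices of $\sigma$ to be deleted as well.

\begin{thm}\label{Tall}
For every reversible 2-structure $\sigma$ with $\varepsilon(\sigma)\geq 2$ and every $d\geq 1$,
$$\ell_d(\sigma)\leq\pp_d(\sigma)\leq\ell_d(\sigma)+h(d).$$
\end{thm}

\begin{proof}
In a $d$-primitive extension, each pair $\{u,v\}\subseteq V$ is split by at least $d$ vertices. So the words of $u$ and $v$ on the added vertices are at distance at least $d-\delta(u,v)$ whenever $\delta(u,v)<d$. This gives the lower bound.

For the upper bound, let $J$ be a set of $\ell_d(\sigma)$ new vertices, disjoint from $K$. Let $f':V\longrightarrow E^J$ be a labelling as in the definition of $\ell_d(\sigma)$, and let $f$ be given by Lemma~\ref{Llll}. Let $\tau$ be the faithful extension of $\sigma$ to $V\cup K\cup J$ in which $\tau[K\cup J]=\rho_J$, and each $v\in V$ has the word $f(v)$ on $K$ and the word $f'(v)$ on $J$.

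Suppose that $X$ is a nontrivial clan of $\tau-F$, where $|F|<d$. By Lemma~\ref{Lframe}, $X\subseteq V$. Every vertex of $\tau$ which splits $X$ lies in $F$. Hence $|\partial X|<d$ and, by the choice of $f$, $X$ contains no element of $\mathcal{F}$. By Proposition~\ref{Pmatch}, $X$ is not diffuse. So it contains a finite set $Y$ with $|Y|\geq 2$ and $|\partial Y|\leq|\partial X|$. Take $Y$ minimal under inclusion. Then $Y$ is tight. Since $Y\notin\mathcal{F}$, it is an edge of $\Gamma_d(\sigma)$. By the choice of $f'$, at least $d-|\partial Y|$ vertices of $J$ split $Y$, and hence $X$. We obtain $|F|\geq|\partial X|+d-|\partial Y|\geq d$, a contradiction. So $\tau$ is $d$-primitive.
\end{proof}

\begin{cor}\label{Cinf}
For every reversible 2-structure $\sigma$ with $\varepsilon(\sigma)\geq 2$,
$$\Log_{\varepsilon(\sigma)}(\chi_d(\sigma))\leq\pp_d(\sigma)\leq n_{\varepsilon(\sigma)}(\chi_d(\sigma),d)+h(d).$$
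If one of these three cardinals is infinite, then they are equal.
\end{cor}

\begin{proof}
A labelling as in the definition of $\ell_d(\sigma)$ is a proper colouring of $\Gamma_d(\sigma)$. Conversely, a proper colouring by the words of a $d$-code is such a labelling. Now apply Theorem~\ref{Tall} and \eqref{Ecode}.
\end{proof}

We finish with tournaments. They show that $h(d)$ cannot be replaced in Theorem~\ref{Tall} by $ad+O(1)$ for any constant $a<2$. The lower bound is Plotkin's double counting \cite{P60}.

\begin{thm}\label{Ttour}
If all the colours of $\sigma$ are asymmetric, and in particular if $\sigma$ is a finite or infinite tournament, then $\pp_d(\sigma)\leq h(d)$. If $d\geq 2$ and $\sigma$ is a finite linear tournament with at least $\sqrt d$ vertices, then $\pp_d(\sigma)\geq 2d-4\sqrt d$.
\end{thm}

\begin{proof}
In the first case $\Gamma_d(\sigma)$ has no edge, so $\ell_d(\sigma)=0$ and Theorem~\ref{Tall} applies. In the second, consider $m=\lceil\sqrt d\rceil$ consecutive vertices and a $d$-primitive faithful extension with $k$ added vertices. Each pair of these $m$ vertices is split by fewer than $m$ vertices of $\sigma$, and hence by at least $d-m$ added vertices. An added vertex splits at most $m^2/4$ of these pairs. Thus $km^2/4\geq\binom m2(d-m)$, which gives
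$$k\geq 2d-\frac{2d}{m}-2m+2\geq 2d-4\sqrt d.$$
\end{proof}

\begin{rem}\label{Rfinal}
The hypothesis on $\nu(\sigma)$ cannot be dropped from Theorem~\ref{Tmain}, although we have not tried to optimize $N(d)$. Let $\sigma$ be a finite imprimitive tournament and let $d>2^{\nu(\sigma)}$. A $d$-robust faithful extension has at least $d$ added vertices, so two of them have the same column. They must be split by $d$ other added vertices. Hence $p_d(\sigma)\geq d+2$, whereas \eqref{Enew} would give $d$ or $d+1$.

Furthermore, $\chi_d(\sigma)$ cannot be replaced by $c^+(\sigma)$ in Corollary~\ref{Cinf} when $d\geq 3$. Let $G$ be a graph made of at least two disjoint edges. Then $c^+(G)=2$, so $p_d(G)=d$ as soon as $\nu(G)\geq N(d)$. But each pair of vertices is split by at most two vertices. Thus $\Gamma_d(G)$ is a complete graph, and $\pp_d(G)\geq\Log_2(\nu(G))$.
\end{rem}

\begin{thebibliography}{99}

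\bibitem{AS16}N. Alon, J.H. Spencer, The Probabilistic Method, fourth edition, Wiley, 2016.

\bibitem{BI14}A. Boussa\"{\i}ri, P. Ille, Determination of the prime bound of a graph, Contrib. Discrete Math. 9 (2014), 46--62.

\bibitem{BIW16}A. Boussa\"{\i}ri, P. Ille, R.E. Woodrow, Primitive bound of a 2-structure, J. Comb. 7 (2016), 543--594. Statement numbers refer to arXiv:1401.6916.

\bibitem{BRV11}R. Brignall, N. Ru\v skuc, V. Vatter, Simple extensions of combinatorial structures, Mathematika 57 (2011), 193--214; arXiv:0911.4378.

\bibitem{EHR99}A. Ehrenfeucht, T. Harju, G. Rozenberg, The Theory of 2-Structures, World Scientific, Singapore, 1999.

\bibitem{EFHM72}P. Erd\H{o}s, E. Fried, A. Hajnal, E.C. Milner, Some remarks on simple tournaments, Algebra Universalis 2 (1972), 238--245.

\bibitem{EH61}P. Erd\H{o}s, A. Hajnal, On a property of families of sets, Acta Math. Acad. Sci. Hungar. 12 (1961), 87--123.

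\bibitem{EHM72}P. Erd\H{o}s, A. Hajnal, E.C. Milner, Simple one-point extensions of tournaments, Mathematika 19 (1972), 57--62.

\bibitem{EL75}P. Erd\H{o}s, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in: Infinite and Finite Sets, Vol. II, North-Holland, Amsterdam, 1975, 609--627.

\bibitem{FV12}F.V. Fomin, Y. Villanger, Treewidth computation and extremal combinatorics, Combinatorica 32 (2012), 289--308.

\bibitem{HMSZ21}M. Habib, L. Mouatadid, E. Sopena, M. Zou, $(\alpha,\beta)$-Modules in graphs, 2021, arXiv:2101.08881.

\bibitem{H63}W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{M37}E.W. Miller, On a property of families of sets, C. R. Soc. Sci. Varsovie 30 (1937), 31--38.

\bibitem{M72}J.W. Moon, Embedding tournaments in simple tournaments, Discrete Math. 2 (1972), 389--395.

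\bibitem{P60}M. Plotkin, Binary codes with specified minimum distance, IRE Trans. Inform. Theory 6 (1960), 445--450.

\bibitem{S71}D.P. Sumner, Indecomposable graphs, Ph.D. Thesis, University of Massachusetts, 1971.

\end{thebibliography}
\end{document}
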